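# Prescribing isomorphism on an $L_{\infty\kappa}$-class without weak compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{No}(M)$ be the number of isomorphism types of structures of size $\kappa=|M|$ that are $L_{\infty\kappa}$-equivalent to $M$. Shelah and Väisänen proved that, for weakly compact $\kappa$, the values of $\mathrm{No}(M)$ are exactly the numbers of classes of $\Sigma^1_1$ equivalence relations on $2^\kappa$. We prove this from a weaker hypothesis that can hold at successor cardinals. It covers every $\kappa=\kappa^{<\kappa}$ above a strongly compact cardinal and, under the P-ideal dichotomy, every $\kappa=\kappa^{<\kappa}\ge\aleph_2$. The construction prescribes isomorphism and embeddability simultaneously. It also shows in ZFC that isomorphism of structures of size $\kappa$ is a complete $\Sigma^1_1$ equivalence relation whenever $\kappa=\kappa^{<\kappa}>\omega$. This answers a question recorded by Hyttinen, Kulikov and Moreno.

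## 1. Introduction

Throughout, $\kappa$ is an uncountable regular cardinal. Vocabularies are relational and have size at most $\kappa$.

### Previous results

**Counting models.** For weakly compact $\kappa$, Shelah [Sh133] showed that every nonzero $\mu\le\kappa$ is a value of $\mathrm{No}(M)$. Shelah and Väisänen [SV718] then proved the characterization stated in the abstract. If $V=L$ and $\kappa$ is not weakly compact, then $\mathrm{No}(M)\in\{1,2^\kappa\}$ [Sh129]; the case $\kappa=\aleph_1$ is due to Palyutin. At regular cardinals that are not weakly compact, the results known to me that give other values are forcing constructions at $\aleph_1$; see [SV646].

**Complexity of isomorphism.** Let $\kappa=\kappa^{<\kappa}$. Isomorphism of structures of size $\kappa$ was known to be $\Sigma^1_1$-complete under additional hypotheses:

- $V=L$ [HK, HKM];
- $\Pi^1_2$-indescribability [AHKM] or weak compactness [HKM];
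- a diamond reflection principle at suitable successor cardinals [FMR].

The construction in [SV718] already codes any $\Sigma^1_1$ equivalence relation by isomorphism when $\kappa$ is inaccessible. The introduction of [HKM] states as open whether there can be an uncountable $\kappa=\kappa^{<\kappa}$ at which no isomorphism relation is $\Sigma^1_1$-complete. Embeddability is known in ZFC to be a complete, indeed invariantly universal, $\Sigma^1_1$ quasi-order [CMM].

### New results

Call $d:[\kappa]^2\to\omega$ **slow** if
$$|d(\alpha,\beta)-d(\alpha,\gamma)|\le d(\beta,\gamma)\qquad\text{for all }\alpha<\beta<\gamma<\kappa .$$
Our replacement for weak compactness is the following statement.

> $\mathrm{Bd}(\kappa)$: every slow function is bounded on $[H]^2$ for some unbounded $H\subseteq\kappa$.

The game $\mathrm{EF}_{\kappa,\lambda}(M,N)$ has $\lambda$ rounds. In each round player I picks a subset of $M$ or of $N$ of size $<\kappa$. Player II answers with a partial isomorphism that covers this set and extends her earlier moves. She wins if she can always move.

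**Theorem 1.** Let $\kappa=\kappa^{<\kappa}>\omega$, and let $\lambda<\kappa$ be an infinite limit ordinal. Let $E$ be a $\Sigma^1_1$ equivalence relation on $2^\kappa$, and let $R\supseteq E$ be a $\Sigma^1_1$ quasi-order. There are a sentence $\varphi\in L_{\kappa^+\omega}$ in a finite vocabulary and a continuous map $x\mapsto M_x$, from $2^\kappa$ to the models of $\varphi$ with universe $\kappa$, such that:

1. All models of $\varphi$ have size $\kappa$ and are $L_{\infty\kappa}$-equivalent.
2. $M_x\cong M_y$ iff $x\mathrel Ey$, and $M_x$ embeds in $M_y$ iff $x\mathrel Ry$.
3. Player II has a winning strategy in $\mathrm{EF}_{\kappa,\lambda}(M_x,M_y)$ for all $x,y$.
4. If $\mathrm{Bd}(\kappa)$ holds, every model of $\varphi$ is isomorphic to some $M_x$.

**Theorem 2.** $\mathrm{Bd}(\kappa)$ holds in each of the following cases.

- **(a)** $\kappa$ is weakly compact.
- **(b)** Some countably additive probability measure on $\mathcal P(\kappa)$ vanishes on bounded sets. This includes every regular $\kappa$ above a strongly compact cardinal and every real-valued measurable $\kappa$.
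- **(c)** $\kappa\ge\aleph_2$ and the P-ideal dichotomy (PID) holds.
- **(d)** $\kappa=\nu^+$ in the extension by the Lévy collapse $\mathrm{Col}(\nu,{<}\kappa)$, where in the ground model $\kappa$ is weakly compact and $\nu<\kappa$ is regular and uncountable.

**Corollary 3.** Suppose $\kappa=\kappa^{<\kappa}$ and $\mathrm{Bd}(\kappa)$. A cardinal $\mu$ equals $\mathrm{No}(M)$ for some $M$ of size $\kappa$ iff some $\Sigma^1_1$ equivalence relation on $2^\kappa$ has exactly $\mu$ classes.

In case (a) this is the main theorem of [SV718]. The other cases extend it to the following cardinals, among others:

- $\aleph_2$ under PFA, and also $\aleph_2$ in a model obtained from one weakly compact cardinal;
- all regular $\kappa\ge\aleph_2$ simultaneously under PID + GCH, which is consistent relative to a supercompact cardinal [To];
- every inaccessible cardinal above a strongly compact cardinal;
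- every $\nu^+$ with $\nu$ a singular strong limit above a strongly compact cardinal, since then $2^\nu=\nu^+$ by Solovay's theorem.

Every nonzero $\mu\le\kappa^+$ is the number of classes of a $\Sigma^1_1$ equivalence relation [SV719]. So under PID + GCH, every cardinal from $1$ to $2^\kappa$ is a value of $\mathrm{No}$ at every regular $\kappa\ge\aleph_2$.

The next corollary needs neither $\mathrm{Bd}(\kappa)$ nor large cardinals.

**Corollary 4.** If $\kappa=\kappa^{<\kappa}>\omega$, every $\Sigma^1_1$ equivalence relation on $2^\kappa$ reduces continuously to isomorphism on a single $L_{\infty\kappa}$-equivalence class. In particular, isomorphism of graphs of size $\kappa$ and isomorphism of dense linear orders of size $\kappa$ are $\Sigma^1_1$-complete under Borel reducibility.

Section 6 gives two further consequences and discusses the limits of these results.

### Method and credit

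We form the free groupoid on the approximations to witnesses for $E$, and let it act on the models. Paths have finite length, so a coherent $\kappa$-sequence of paths is a path of actual witnesses. This determines the isomorphism relation. The Cayley graphs of free groupoids are trees, and bounded subsets of trees have centres. Under $\mathrm{Bd}(\kappa)$, this shows that there are no other models.

Building equivalent models from inverse systems of groups goes back to Shelah; see [Sh189]. Stabilizing the length of a finite composition is used in [SV718]. The proof of Theorem 2(c) adapts Todorčević's proof that PID refutes square [To]; compare [Vi, BL]. The proof of Theorem 2(d) is a variant of Silver's branch argument.

### Conventions

Suppose $\kappa=\kappa^{<\kappa}$. A relation $Q$ on $2^\kappa$ is $\Sigma^1_1$ if there is $T\subseteq\bigcup_{\xi<\kappa}2^\xi\times2^\xi\times\kappa^\xi$ such that
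$$x\mathrel Qy\iff\exists z\in\kappa^\kappa\ \forall\xi<\kappa\ \ (x|\xi,y|\xi,z|\xi)\in T.\tag{1}$$

This is equivalent to the definition in [SV718, SV719], namely existential second-order definability over $(H(\kappa),\in)$ with a parameter $P\subseteq H(\kappa)$. Indeed, $|H(\kappa)|=\kappa$, so a second-order witness together with Skolem functions can be coded by one $z\in\kappa^\kappa$. Each instance of the Skolemized matrix is then decided by initial segments of $x,y,z$. The other direction is immediate.

Topologies are the bounded topologies. A basic open set fixes the restriction of a function, or of a structure on $\kappa$, to some $\alpha<\kappa$.

## 2. Towers of graphs and their models

Sections 2 and 3 use no cardinal arithmetic.

### 2.1 Towers

A **tower** is a sequence of directed multigraphs $\Gamma_\alpha=(V_\alpha,D_\alpha)$, $\alpha<\kappa$, each with at most $\kappa$ vertices and edges. Loops are allowed, and different levels are regarded as disjoint. Each edge is declared either **reversible** or **one-way**.

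For $\alpha\le\beta$ there is a restriction map $\Gamma_\beta\to\Gamma_\alpha$, written $w\mapsto w|\alpha$. It sends vertices to vertices and edges to edges, and it preserves the source, target and kind of each edge. These maps commute, and they are identities when $\alpha=\beta$. We require:

- **(T1)** $V_0$ has exactly one vertex, and that vertex carries a reversible loop.
- **(T2)** Each map $V_\beta\to V_\alpha$ is onto.
- **(T3)** If $s,t\in V_\beta$, every reversible edge from $s|\alpha$ to $t|\alpha$ is the restriction of a reversible edge from $s$ to $t$.

By (T1) and (T3), for all $s,t\in V_\alpha$ there is a reversible edge from $s$ to $t$.

Let $\Gamma_\kappa=(V_\kappa,D_\kappa)$ be the inverse limit. Its vertices and edges are the coherent sequences of vertices and of edges.

For $\alpha\le\kappa$, a *path* in $\Gamma_\alpha$ is a finite word in letters $e$ and $e^{-1}$, with $e\in D_\alpha$, in which each letter starts where the preceding one ends. Here $e^{-1}$ traverses $e$ backwards. Each vertex $s$ has an empty path $1_s$. A path is *reduced* if it has no subword $ee^{-1}$ or $e^{-1}e$.

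The reduced paths form the free groupoid on $\Gamma_\alpha$. If $g$ runs from $r$ to $s$ and $h$ runs from $s$ to $t$, then $gh$ is their reduced concatenation. Restricting each letter and then reducing defines $g|\alpha$, and $(gh)|\alpha=(g|\alpha)(h|\alpha)$.

We use two sets of reduced paths from $s$ to $t$:

- $C_\alpha(s,t)$ consists of those that never traverse a one-way edge backwards;
- $G_\alpha(s,t)$ consists of those that use only reversible edges.

Write $C_\alpha(-,t)=\bigcup_sC_\alpha(s,t)$ and $C_\alpha=\bigcup_tC_\alpha(-,t)$, and similarly for $G$. Both families are closed under products and restrictions. Moreover, $g\in G_\alpha$ iff both $g$ and $g^{-1}$ are in $C_\alpha$.

**Lemma 2.1.** If $\alpha\le\beta<\kappa$ and $s,t\in V_\beta$, then restriction maps $G_\beta(s,t)$ onto $G_\alpha(s|\alpha,t|\alpha)$.

*Proof.* Represent the given element by a nonempty path of reversible edges. For an identity, use $ee^{-1}$ with $e$ a reversible loop. Lift the first vertex of the path to $s$, the last to $t$, and the intermediate ones arbitrarily by (T2). Lift each edge by (T3), and reduce. ∎

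**Lemma 2.2.** Let $x,y\in V_\kappa$. Suppose that $g_\alpha\in C_\alpha(x|\alpha,y|\alpha)$ and $g_\beta|\alpha=g_\alpha$ for all $\alpha\le\beta<\kappa$. Then $C_\kappa(x,y)\ne\emptyset$. If every $g_\alpha$ lies in $G_\alpha$, then $G_\kappa(x,y)\ne\emptyset$.

*Proof.* The length of $g_\alpha$ is nondecreasing in $\alpha$. Since $\operatorname{cf}\kappa>\omega$, it has a constant value $n$ from some $\alpha_0$ on.

For $\alpha_0\le\alpha\le\beta$, no cancellation can therefore occur when $g_\beta$ is restricted to level $\alpha$. So the $k$-th letter of $g_\beta$ restricts to the $k$-th letter of $g_\alpha$, with the same exponent and kind. These letters determine a letter over $\Gamma_\kappa$.

The resulting $n$ letters form a reduced path from $x$ to $y$, since their restrictions do so at every level from $\alpha_0$ on. (If $n=0$, then $x=y$.) This path has the same exponents and kinds as $g_{\alpha_0}$. ∎

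### 2.2 Systems

A **system** $X$ over the tower consists of pairwise disjoint sets $X(s)$, called *sorts*, for $s\in\bigcup_{\alpha<\kappa}V_\alpha$, with operations satisfying (S1)–(S3) below. Put $X_\alpha=\bigcup_{s\in V_\alpha}X(s)$.

- **(S1)** Each $g\in C_\alpha(s,t)$, $\alpha<\kappa$, gives a map $X(t)\to X(s)$, written $a\mapsto g\cdot a$. We have $1_t\cdot a=a$ and $(gh)\cdot a=g\cdot(h\cdot a)$.
- **(S2)** For $t\in V_\beta$ and $\alpha\le\beta$ there is a map $X(t)\to X(t|\alpha)$, written $a\mapsto a|\alpha$. These maps commute, are identities for $\alpha=\beta$, and satisfy $(g\cdot a)|\alpha=(g|\alpha)\cdot(a|\alpha)$.

For $t\in V_\alpha$, call $a\in X(t)$ a **generator** if $g\mapsto g\cdot a$ is a bijection from $C_\alpha(-,t)$ onto $X_\alpha$.

- **(S3)** Every $X_\alpha$ contains a generator, and restrictions of generators are generators.

Each $X_\alpha$ is nonempty and has size at most $\kappa$. So every system has size $\kappa$.

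**Lemma 2.3.** Let $a\in X(t)$ be a generator, where $t\in V_\alpha$.

1. For $g\in C_\alpha(s,t)$, the element $g\cdot a$ is a generator iff $g\in G_\alpha$.
2. If $\alpha\le\beta<\kappa$, $t'\in V_\beta$ and $t'|\alpha=t$, then some generator $a'\in X(t')$ restricts to $a$.

*Proof.* (1) If $g\in G_\alpha$, then $h\mapsto hg$ is a bijection $C_\alpha(-,s)\to C_\alpha(-,t)$, so $g\cdot a$ is a generator. Conversely, if $g\cdot a$ is a generator, then $a=h\cdot(g\cdot a)$ for some $h\in C_\alpha$. Hence $hg=1_t$, and so $g^{-1}\in C_\alpha$.

(2) Take a generator $c\in X(r)$ with $r\in V_\beta$. By (S3) and part (1), $a=g\cdot(c|\alpha)$ for some $g\in G_\alpha(t,r|\alpha)$. Lift $g$ to $h\in G_\beta(t',r)$ by Lemma 2.1, and put $a'=h\cdot c$. ∎

For $x\in V_\kappa$, define the **standard system** $M_x$ by
$$M_x(s)=C_\alpha(s,x|\alpha)\qquad(s\in V_\alpha).$$
The operations are multiplication and restriction of paths. The path $1_{x|\alpha}$ is a generator. By Lemma 2.3(1), whose proof did not use (S3), the generators at level $\alpha$ are exactly the elements of $G_\alpha(-,x|\alpha)$. Hence (S3) holds.

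### 2.3 Coding in a finite vocabulary

Fix a list $(f_i:i<\kappa)$ of symbols for the partial unary operations in (S1) and (S2). Every set carries a binary relation whose only endomorphism is the identity [VPH]. Fix such a relation $\rho$ on $\kappa$.

Code a system $X$ by a structure in the vocabulary $\{I,<,\rho,A\}$. Its universe is the disjoint union of $\bigcup_\alpha X_\alpha$ and a copy $I$ of $\kappa$. The set $I$ carries its usual order and the relation $\rho$. The ternary relation $A(i,a,b)$ holds iff $i\in I$ and $f_i(a)=b$.

Up to isomorphism, these structures are exactly the models of one sentence $\varphi\in L_{\kappa^+\omega}$. To see this, define recursively
$$\theta_\xi(v):\quad I(v)\wedge\forall w\Bigl(w<v\leftrightarrow\bigvee_{\zeta<\xi}\theta_\zeta(w)\Bigr)\qquad(\xi<\kappa).$$
Using these formulas, we can describe $(I,<,\rho)$ up to isomorphism and name each operation $f_i$. The sort $X(s)$ is the domain of the operation given by $1_s$. The statement that the sorts partition the complement of $I$, and the axioms (S1)–(S3), need only conjunctions and disjunctions of size at most $\kappa$. For instance, $a\in X(t)$ is a generator iff
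$$\bigwedge_{g\ne h}g\cdot a\ne h\cdot a\quad\wedge\quad\forall b\in X_\alpha\ \bigvee_g\, b=g\cdot a,$$
where $g,h$ range over $C_\alpha(-,t)$.

By the choice of $\rho$, an embedding between coded systems is the identity on $I$. So embeddings correspond exactly to injective maps of systems that preserve sorts and commute with the operations. From now on we identify systems with their codes.

### 2.4 Equivalence, isomorphism and embeddability

Let $X,Y$ be systems. Let $a\in X(t)$ and $b\in Y(t)$ be generators of the same sort $t\in V_\alpha$. Define
$$j_{a,b}\bigl(g\cdot(a|\beta)\bigr)=g\cdot(b|\beta)\qquad\bigl(\beta\le\alpha,\ g\in C_\beta(-,t|\beta)\bigr),$$
and let $j_{a,b}$ be the identity on $I$.

By (S3), $j_{a,b}$ is a bijection from $I\cup\bigcup_{\beta\le\alpha}X_\beta$ onto $I\cup\bigcup_{\beta\le\alpha}Y_\beta$. By (S1) and (S2), it preserves sorts and commutes with the operations. So it is a partial isomorphism. If $a',b'$ are generators of a common sort that restrict to $a,b$, then $j_{a',b'}\supseteq j_{a,b}$.

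**Proposition 2.4.** Any two systems are $L_{\infty\kappa}$-equivalent.

*Proof.* The family of maps $j_{a,b}$ is nonempty, because $V_0$ has only one vertex. By (T2) and Lemma 2.3(2), each member extends to a member at any higher level. Since $\kappa$ is regular, a set of size $<\kappa$ in either system meets only boundedly many levels. So the family has the back-and-forth property for sets of size $<\kappa$, and Karp's criterion applies. ∎

**Proposition 2.5.** Let $x,y\in V_\kappa$. Then $M_x$ embeds in $M_y$ iff $C_\kappa(x,y)\ne\emptyset$, and $M_x\cong M_y$ iff $G_\kappa(x,y)\ne\emptyset$.

*Proof.* Given $g\in C_\kappa(x,y)$, send $h\in C_\alpha(-,x|\alpha)$ to $h\,(g|\alpha)$. This map preserves sorts and commutes with the operations. It is injective by cancellation in the groupoid. If $g\in G_\kappa$, then $g^{-1}$ gives its inverse.

Conversely, let $j:M_x\to M_y$ be an embedding. The paths $g_\alpha=j(1_{x|\alpha})\in C_\alpha(x|\alpha,y|\alpha)$ cohere, since $j$ commutes with restriction. If $j$ is an isomorphism, each $g_\alpha$ is a generator and hence lies in $G_\alpha$. Now apply Lemma 2.2. ∎

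## 3. Under $\mathrm{Bd}(\kappa)$, every system is standard

In this section a *tree* is a connected graph without cycles.

We recall the centre of a bounded set. Let $S$ be a nonempty set of vertices of a tree, with finite diameter $m$. Choose $p,q\in S$ at distance $m$, and let $c$ be the midpoint of the geodesic between them. It is a vertex if $m$ is even, and the midpoint of an edge if $m$ is odd.

For each $r\in S$, the point $c$ lies on the geodesic from $r$ to $p$ or on the geodesic from $r$ to $q$. Hence $\operatorname{dist}(r,c)\le m/2$. It follows that $c$ is the midpoint of every pair in $S$ at distance $m$. We call $c$ the **centre** of $S$. A subset of $S$ with the same diameter has the same centre.

**Proposition 3.1.** If $\mathrm{Bd}(\kappa)$ holds, every system $X$ is isomorphic to $M_x$ for some $x\in V_\kappa$.

*Proof.* It suffices to find generators $b_\alpha\in X_\alpha$ such that $b_\beta|\alpha=b_\alpha$ for all $\alpha\le\beta<\kappa$. Their sorts then form a vertex $x\in V_\kappa$, and the maps $g\mapsto g\cdot b_\alpha$ together give an isomorphism $M_x\to X$.

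*Step 1: the generators form trees.* Let $Z_\alpha$ be the set of generators in $X_\alpha$. Draw an oriented edge from $a$ to $b$ when $a=e\cdot b$ for a reversible edge $e\in D_\alpha$. There are no loops, and no edge receives both orientations, since the words $e$ and $e'e$ are never identities.

Fix $b\in Z_\alpha$, of sort $t$. By Lemma 2.3(1), $g\mapsto g\cdot b$ identifies $G_\alpha(-,t)$ with $Z_\alpha$. Two reduced words are adjacent exactly when one is obtained from the other by deleting its first letter. Thus $Z_\alpha$ is a tree. Distances in it ignore orientation.

By (S2) and (S3), restriction $Z_\beta\to Z_\alpha$ sends oriented edges to oriented edges. In particular, it does not increase distances.

*Step 2: a slow function.* Choose any $a_\alpha\in Z_\alpha$, and put
$$d(\alpha,\beta)=\operatorname{dist}(a_\alpha,\ a_\beta|\alpha)\qquad(\alpha<\beta).$$
For $\alpha<\beta<\gamma$,
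$$|d(\alpha,\beta)-d(\alpha,\gamma)|\le\operatorname{dist}(a_\beta|\alpha,\ a_\gamma|\alpha)\le\operatorname{dist}(a_\beta,\ a_\gamma|\beta)=d(\beta,\gamma).$$
So $d$ is slow. Fix an unbounded $H\subseteq\kappa$ and $n<\omega$ such that $d\le n$ on $[H]^2$.

*Step 3: centres.* For $\alpha\in H$ and $\alpha\le\beta<\kappa$, let
$$S(\alpha,\beta)=\{a_\gamma|\alpha:\gamma\in H,\ \gamma>\beta\}\subseteq Z_\alpha .$$
These sets are nonempty, have diameter at most $2n$, and decrease as $\beta$ increases. So for all sufficiently large $\beta$ they have a fixed diameter $m_\alpha$, and hence a fixed centre $c_\alpha$.

Let $\alpha<\alpha'$ be in $H$, and take $\beta$ sufficiently large for both. Restriction maps $S(\alpha',\beta)$ onto $S(\alpha,\beta)$. Therefore $m_\alpha\le m_{\alpha'}\le2n$. So $m_\alpha$ has a constant value $m$ on a final segment $H'$ of $H$.

*Step 4: the centres cohere.* Let $\alpha<\alpha'$ be in $H'$, and again take $\beta$ sufficiently large for both. Choose $p,q\in S(\alpha,\beta)$ at distance $m$, and choose preimages $p',q'\in S(\alpha',\beta)$. The distance between $p'$ and $q'$ is at least $m$, and it is at most $m_{\alpha'}=m$.

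The geodesic from $p'$ to $q'$ therefore restricts to a walk of length $m$ from $p$ to $q$. This walk must be the geodesic from $p$ to $q$. So the middle vertex or middle edge of the first geodesic restricts to that of the second.

For $\alpha\in H'$, let $b_\alpha=c_\alpha$ if $m$ is even. If $m$ is odd, let $b_\alpha$ be the head of the oriented edge with midpoint $c_\alpha$. Restriction preserves orientation, so $b_{\alpha'}|\alpha=b_\alpha$ for $\alpha<\alpha'$ in $H'$. For $\xi\notin H'$, put $b_\xi=b_\alpha|\xi$ for any $\alpha\in H'$ above $\xi$. This gives the required coherent sequence of generators. ∎

## 4. Proof of Theorem 1

We need a tower that satisfies the lifting property (T3) and whose limit edges are exactly the witnesses for $E$ and $R$. To arrange this, we attach an auxiliary function to each approximation.

A **clock** of length $\alpha<\kappa$ is a nondecreasing function $u:\alpha\to\kappa$ such that

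- for each $\xi<\alpha$, either $u(\xi)=0$ or $u(\xi)>\xi$;
- the range of $u$ has order type less than $\lambda$.

Zero functions are clocks, and restrictions of clocks are clocks.

**Lemma 4.1.**

1. If $\alpha\le\beta<\kappa$, a clock of length $\alpha$ extends to a clock of length $\beta$ that is constant and nonzero on $[\alpha,\beta)$.
2. If $u:\kappa\to\kappa$ and $u|\alpha$ is a clock for every $\alpha<\kappa$, then $u$ is identically zero.

*Proof.* (1) Use a value below $\kappa$ that is above $\beta$ and above all earlier values. This adds at most one to the order type of the range, and $\lambda$ is a limit ordinal.

(2) Otherwise $u(\xi)>\xi$ for all large $\xi$, so the range of $u$ has order type $\kappa$. By regularity, its first $\lambda$ values are all attained below some $\alpha<\kappa$. Then $u|\alpha$ is not a clock. ∎

**The tower.** Let $T_0$ and $T_1$ represent $E$ and $R$, respectively, as in formula (1). Put $V_\alpha=2^\alpha$. An edge from $s$ to $t$ at level $\alpha$ is a tuple $(i,s,t,z,u)$, where $i\in\{0,1\}$, $z\in\kappa^\alpha$, and $u$ is a clock of length $\alpha$, such that
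$$u(\xi)=0\ \Longrightarrow\ (s|\xi,t|\xi,z|\xi)\in T_i\qquad\text{for all }\xi<\alpha.\tag{2}$$
The edge is reversible if $i=0$ and one-way if $i=1$. Restriction keeps $i$ and restricts the four functions.

Each level has size at most $\kappa$, because $\kappa^{<\kappa}=\kappa$. Conditions (T1) and (T2) are clear. For (T3), extend $z$ arbitrarily and extend $u$ by Lemma 4.1(1). Condition (2) then imposes no new requirement.

Let $\varphi$ and $M_x$, for $x\in V_\kappa=2^\kappa$, be as in Section 2.

**Clauses 1 and 4.** Every system has size $\kappa$. The remaining assertions are Propositions 2.4 and 3.1.

**Clause 2.** By Lemma 4.1(2), the edges of $\Gamma_\kappa$ are exactly the tuples $(i,x,y,z,0)$ such that $(x|\xi,y|\xi,z|\xi)\in T_i$ for all $\xi<\kappa$. So there is a reversible edge from $x$ to $y$ iff $x\mathrel Ey$, and a one-way edge from $x$ to $y$ iff $x\mathrel Ry$.

Since $E$ is an equivalence relation, $G_\kappa(x,y)\ne\emptyset$ iff $x\mathrel Ey$. Since $R$ is a quasi-order containing $E$, $C_\kappa(x,y)\ne\emptyset$ iff $x\mathrel Ry$. Now apply Proposition 2.5.

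**Clause 3.** A reversible edge $e$ from $x|\alpha$ to $y|\alpha$ is a generator of $M_y$ of sort $x|\alpha$. So it gives a partial isomorphism $j_e=j_{1_{x|\alpha},\,e}$ from $M_x$ to $M_y$. If $e'$ extends $e$, then $j_{e'}$ extends $j_e$.

In round $k<\lambda$, player II plays $j_{e_k}$, where the $e_k$ form an increasing chain of such edges. She ensures that the clock of $e_k$ never takes the value zero and has range of order type at most $k+1$.

To find $e_k$, she takes the coordinatewise union of the earlier edges, or the reversible edge of level $0$ if $k=0$. The union has length less than $\kappa$. Its last coordinate is nowhere zero and has range of order type at most $k$, because the earlier ranges are initial segments of this range. So the union is an edge. Using Lemma 4.1(1), she extends it along $x$ and $y$ to a level high enough to cover player I's set. This strategy is winning.

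**Continuity.** The cardinality of $C_\alpha(-,t)$ does not depend on $t\in2^\alpha$, since right multiplication by a reversible edge is a bijection. Partition $\kappa$ into sets $K_\alpha$ of these cardinalities, for $\alpha<\kappa$, and a set $K_*$ of size $\kappa$. Fix a bijection $I\to K_*$, and for each $t\in2^\alpha$ fix a bijection $C_\alpha(-,t)\to K_\alpha$.

Use these bijections to give $M_x$ the universe $\kappa$. Its restriction to $K_*\cup\bigcup_{\beta\le\alpha}K_\beta$ depends only on $x|\alpha$. Every bounded subset of $\kappa$ is contained in such a set. Hence $x\mapsto M_x$ is continuous. ∎

## 5. Proof of Theorem 2

Let $d$ be slow. We repeatedly use the fact that every function from $\kappa$ to $\omega$ is constant on an unbounded set.

**(a)** Apply the partition relation $\kappa\to(\kappa)^2_\omega$.

**(b)** By countable additivity, for each $\alpha$ there is $n_\alpha$ such that $\{\gamma>\alpha:d(\alpha,\gamma)\le n_\alpha\}$ has measure greater than $1/2$. Let $n_\alpha=n$ on an unbounded set $H$. For $\alpha<\beta$ in $H$, the two corresponding sets have a common element $\gamma$. Then
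$$d(\alpha,\beta)\le d(\alpha,\gamma)+d(\beta,\gamma)\le2n.$$

If $\kappa$ is above a strongly compact cardinal, the co-bounded filter on $\kappa$ extends to a countably complete ultrafilter. This provides the measure.

**(c)** A *P-ideal* on $\kappa$ is an ideal of countable subsets of $\kappa$, containing the finite sets, in which any countably many members are contained modulo finite sets in a single member. For such an ideal $\mathcal I$, PID asserts that one of the following holds:

- some uncountable set has all its countable subsets in $\mathcal I$;
- $\kappa$ is a countable union of sets that have no infinite subset in $\mathcal I$.

Let $\mathcal I$ consist of the countable $Y\subseteq\kappa$ such that $d(\cdot,\beta)$ is finite-to-one on $Y$ for some $\beta<\kappa$ with $Y\subseteq\beta$. If $Y\subseteq\beta<\gamma$, the functions $d(\cdot,\beta)$ and $d(\cdot,\gamma)$ differ on $Y$ by at most $d(\beta,\gamma)$. So the choice of $\beta$ does not matter, and $\mathcal I$ is an ideal.

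Given $Y_k\in\mathcal I$ for $k<\omega$, take $\beta<\kappa$ above all of them and put
$$Y=\bigcup_{k<\omega}\{\alpha\in Y_k:d(\alpha,\beta)\ge k\}.$$
Each $Y_k\setminus Y$ is finite. For each $n$, only the terms with $k\le n$ contain points with $d(\alpha,\beta)\le n$, and each contains finitely many. So $Y\in\mathcal I$, and $\mathcal I$ is a P-ideal.

The first alternative fails. Since $\kappa\ge\aleph_2$, any set of size $\aleph_1$ is contained in some $\beta<\kappa$, and $d(\cdot,\beta)$ is constant on an infinite subset of it.

The second alternative therefore gives an unbounded set $W$ with no infinite subset in $\mathcal I$. For each $\beta$, the function $d(\cdot,\beta)$ is bounded on $W\cap\beta$, since otherwise it would be injective on an infinite subset. Let $n_\beta$ be a bound. Choose an unbounded $H\subseteq W$ on which $n_\beta$ is constant. Then $d$ is bounded on $[H]^2$.

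**(d)** Let $\mathbb P=\mathrm{Col}(\nu,{<}\kappa)$, let $G$ be $\mathbb P$-generic, and let $d\in V[G]$. Choose a name $\dot d\in H(\kappa^+)^V$ for $d$.

We use the embedding characterization of weak compactness (see [Cu]). It gives, in $V$, transitive models $N_0,N_1$ of $\mathrm{ZFC}^-$ of size $\kappa$, closed under sequences of length $<\kappa$, with $\kappa,\mathbb P,\dot d\in N_0$. It also gives an elementary embedding $j:N_0\to N_1$ with critical point $\kappa$.

We have $j(\mathbb P)\cong\mathbb P\times\mathbb Q$, where $\mathbb Q=\mathrm{Col}(\nu,[\kappa,j(\kappa)))$ is countably closed in $V[G]$. For any $\mathbb Q$-generic $K$ over $V[G]$, the map $j$ lifts to $N_0[G]\to N_1[G\times K]$. The function $j(d)$ is slow and extends $d$. Hence $b(\alpha)=j(d)(\alpha,\kappa)$ defines a function $b:\kappa\to\omega$ satisfying
$$|d(\alpha,\beta)-b(\alpha)|\le b(\beta)\qquad(\alpha<\beta<\kappa).\tag{3}$$

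Work in $V[G]$, and fix a $\mathbb Q$-name $\dot b$ forced to satisfy (3). Let $b_0,b_1$ be its two interpretations in an extension by $\mathbb Q\times\mathbb Q$. By (3),
$$|b_0(\alpha)-b_1(\alpha)|\le b_0(\beta)+b_1(\beta)\qquad(\alpha<\beta<\kappa).$$
The product is countably closed, so $\kappa$ still has uncountable cofinality. Thus $b_0+b_1$ takes some value $n$ on an unbounded set, and $|b_0-b_1|\le n$ everywhere. Fix $n$ and a condition $(q_0,q_1)$ forcing this.

In $V[G]$, choose for each $\alpha$ a condition $r_\alpha\le q_1$ and a number $c(\alpha)$ such that $r_\alpha\Vdash\dot b(\alpha)=c(\alpha)$. If $q\le q_0$ decides $\dot b(\alpha)$, the condition $(q,r_\alpha)$ shows that the decided value is at most $c(\alpha)+n$. So $q_0\Vdash\dot b\le c+n$. Now (3) gives
$$d(\alpha,\beta)\le c(\alpha)+c(\beta)+2n\qquad(\alpha<\beta<\kappa).$$
The function $c\in V[G]$ is constant on an unbounded set $H$, and $d$ is bounded on $[H]^2$. ∎

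## 6. Consequences

**Proof of Corollary 3.** Suppose $E$ is $\Sigma^1_1$ and has $\mu$ classes. Apply Theorem 1 with $R=E$. Since $\varphi\in L_{\infty\kappa}$, clause 1 shows that the structures $L_{\infty\kappa}$-equivalent to $M_x$ are exactly the models of $\varphi$. By clauses 2 and 4, $\mathrm{No}(M_x)=\mu$.

The converse is the argument of [SV718], which needs only $\kappa^{<\kappa}=\kappa$. Given $M$, code the structures on $\kappa$ in its vocabulary as $N_x$, $x\in2^\kappa$, in the usual way. Let
$$J=\{x:N_x\cong M\ \text{ or }\ N_x\not\equiv_{\infty\kappa}M\}.$$
By Karp's theorem and the determinacy of open games, $N_x\not\equiv_{\infty\kappa}M$ iff player I has a winning strategy in $\mathrm{EF}_{\kappa,\omega}(N_x,M)$. Here we may restrict player II to maps of size $<\kappa$. Strategies are then subsets of $H(\kappa)$, and plays are elements of $H(\kappa)$. Hence $J$ is $\Sigma^1_1$.

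The relation "$N_x\cong N_y$, or both $x$ and $y$ are in $J$" is therefore a $\Sigma^1_1$ equivalence relation. It has exactly $\mathrm{No}(M)$ classes, with $J$ accounting for the type of $M$. ∎

For the models $M_x$, the count is the same under $L_{\kappa^+\omega}$-equivalence. By clause 3 it is also the same under $\mathrm{EF}_{\kappa,\lambda}$-equivalence. So the long-game version in [SV718] extends as well.

**Proof of Corollary 4.** The first assertion follows from clauses 1 and 2 of Theorem 1 with $R=E$. The usual coding of structures in a finite vocabulary by graphs gives the assertion about graphs. Hyttinen and Kulikov [HK] prove, assuming only $\kappa^{<\kappa}=\kappa>\omega$, that isomorphism on any Borel class of structures of size $\kappa$ in a countable vocabulary Borel reduces to isomorphism of dense linear orders. This gives the last assertion. ∎

The theorem of [Sh133] extends with no assumption on cardinal arithmetic.

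**Corollary 5.** If $\mathrm{Bd}(\kappa)$ holds, every nonzero cardinal $\mu\le\kappa$ equals $\mathrm{No}(M)$ for some $M$ of size $\kappa$. In particular, this is so for every regular $\kappa$ above a strongly compact cardinal and, under PID, for every regular $\kappa\ge\aleph_2$.

*Proof.* Take $\lambda=\omega$ in the definition of clocks. Let $V_\alpha$ be the set of constant functions from $\alpha$ to $\mu$, so that $V_0=\{\emptyset\}$. The edges from $s$ to $t$ are the triples $(s,t,u)$, where $u$ is a nowhere zero clock of length $\alpha$. All edges are reversible.

Such a clock is determined by finitely many ordinals below $\kappa$, so each level has size at most $\kappa$. By Lemma 4.1, this is a tower whose limit has $\mu$ vertices and no edges. Propositions 2.4, 2.5 and 3.1 give $\mathrm{No}(M_x)=\mu$. ∎

The control over the values of $\mathrm{No}$ obtained in [SV718] for weakly compact cardinals also extends, in particular to $\aleph_2$.

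**Corollary 6.** Assume PFA, $\kappa=\kappa^{<\kappa}\ge\aleph_2$ and $2^\kappa=\kappa^+$. Let $\chi>\kappa^+$ satisfy $\chi^\kappa=\chi$. Let $\Omega$ be a set of cardinals between $\kappa^+$ and $\chi$ that is closed under suprema of at most $\kappa$ members and products of fewer than $\kappa$ members. Then there is a cofinality-preserving extension in which $2^\kappa=\chi$ and the values of $\mathrm{No}(M)$ for $|M|=\kappa$ are exactly
$$\{\mu:1\le\mu\le\kappa^+\}\cup\Omega\cup\{\chi\}.$$

*Proof.* PFA implies PID [To], and PID implies the singular cardinal hypothesis [Vi]. Under the singular cardinal hypothesis and our assumptions on $\kappa,\chi,\Omega$, [SV719, Theorem 1] provides a ${<}\kappa$-closed, $\kappa^+$-c.c. forcing with the following effect: $2^\kappa=\chi$, and the displayed cardinals are exactly the numbers of classes of $\Sigma^1_1$ equivalence relations on $2^\kappa$.

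PFA is preserved by ${<}\omega_2$-closed forcing [KY], and $\kappa^{<\kappa}=\kappa$ is preserved by ${<}\kappa$-closed forcing. Apply Theorem 2(c) and Corollary 3 in the extension. ∎

### Limits of the results

The hypothesis $\mathrm{Bd}(\kappa)$ cannot be dropped from Corollary 3. In $L$, the value $2$ does not occur unless $\kappa$ is weakly compact [Sh129]. Thus, in $L$, the principle $\mathrm{Bd}(\kappa)$, the conclusion of Corollary 3, and weak compactness are all equivalent. I do not claim that $\mathrm{Bd}(\kappa)$ is necessary in every model of ZFC.

Corollary 3 says nothing about $\aleph_1$, because $\mathrm{Bd}(\aleph_1)$ is false. To see this, take injections $e_\beta:\beta\to\omega$, $\beta<\omega_1$, any two of which differ at finitely many points of their common domain. The function
$$d(\alpha,\beta)=|\{\xi<\alpha:e_\alpha(\xi)\ne e_\beta(\xi)\}|$$
is slow. Suppose $d\le n$ on $[H]^2$ for an unbounded $H$. Then the pointwise limit of the $e_\beta$ along a uniform ultrafilter on $H$ would inject all but at most $n$ points of $\omega_1$ into $\omega$, which is impossible. Clauses 1–3 of Theorem 1, and Corollary 4, do apply at $\aleph_1$ under CH.

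## References

- [AHKM] D. Asperó, T. Hyttinen, V. Kulikov, M. Moreno, *On large cardinals and generalized Baire spaces*, arXiv:1708.02814.
- [BL] J. Bergfalk, C. Lambie-Hanson, *The cohomology of the ordinals I: Basic theory and consistency results*, arXiv:1902.02736.
- [CMM] F. Calderoni, H. Mildenberger, L. Motto Ros, *Uncountable structures are not classifiable up to bi-embeddability*, arXiv:1903.08091.
- [Cu] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
- [FMR] G. Fernandes, M. Moreno, A. Rinot, *Inclusion modulo nonstationary*, arXiv:1906.10066.
- [HK] T. Hyttinen, V. Kulikov, *On $\Sigma^1_1$-complete equivalence relations on the generalized Baire space*, Math. Log. Quart. 61 (2015), 66–81.
- [HKM] T. Hyttinen, V. Kulikov, M. Moreno, *On $\Sigma^1_1$-completeness of quasi-orders on $\kappa^\kappa$*, arXiv:1804.02213.
- [KY] B. König, Y. Yoshinobu, *Fragments of Martin's Maximum in generic extensions*, Math. Log. Quart. 50 (2004).
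- [Sh129] S. Shelah, *On the number of nonisomorphic models of cardinality $\lambda$ $L_{\infty\lambda}$-equivalent to a fixed model*, Notre Dame J. Formal Logic 22 (1981).
- [Sh133] S. Shelah, *On the number of nonisomorphic models in $L_{\infty,\kappa}$ when $\kappa$ is weakly compact*, Notre Dame J. Formal Logic 23 (1982).
- [Sh189] S. Shelah, *On the possible number no(M) = the number of nonisomorphic models $L_{\infty,\lambda}$-equivalent to M of power $\lambda$, for $\lambda$ singular*, Notre Dame J. Formal Logic 26 (1985).
- [SV646] S. Shelah, P. Väisänen, *On the number of $L_{\infty\omega_1}$-equivalent non-isomorphic models*, arXiv:math/9908160.
- [SV718] S. Shelah, P. Väisänen, *The number of $L_{\infty\kappa}$-equivalent non-isomorphic models for $\kappa$ weakly compact*, arXiv:math/9911232.
- [SV719] S. Shelah, P. Väisänen, *On equivalence relations $\Sigma^1_1$-definable over $H(\kappa)$*, arXiv:math/9911231.
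- [To] S. Todorčević, *A dichotomy for P-ideals of countable sets*, Fund. Math. 166 (2000), 251–267.
- [Vi] M. Viale, *A family of covering properties for forcing axioms and strongly compact cardinals*, arXiv:math/0703091.
- [VPH] P. Vopěnka, A. Pultr, Z. Hedrlín, *A rigid relation exists on any set*, Comment. Math. Univ. Carolinae 6 (1965), 149–155.
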